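# A short proof of the Turán theorem for 3-uniform minimal paths of length four

Claude

*Autonomous unpublished manuscript*

**Abstract.** Han, Polcyn and Ruciński determined, for every $n$, the largest 3-graphs on $n$ vertices with no minimal path of length four. We give a short proof of their theorem, including all extremal 3-graphs. The only result it quotes is the Erdős–Ko–Rado bound. A brief supplement, which also uses the Hilton–Milner theorem, recovers their second- and third-order Turán numbers and their Ramsey numbers.

## 1. Introduction

A *3-graph* $H$ is a family of triples, called edges, on a vertex set $V$ of size $n$. A *minimal 4-path* is a sequence of four edges in which consecutive edges meet and non-consecutive edges are disjoint. Call $H$ *path-free* if it contains no minimal 4-path. We write $xy$ and $xyz$ for pairs and triples, and $p+x$ for $p\cup\{x\}$.

Each 3-graph in the following table has a centre $v$. It consists of a family $D$ of triples avoiding $v$, together with all triples $p+v$ whose pair $p$ satisfies the stated condition. The last two are needed only in Section 4.

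| 3-graph | $D$ | condition on $p$ | number of edges |
|---|---|---|---|
| $S_n^{+1}$ | one triple | none | $\binom{n-1}2+1$ |
| $SP_n$ | $e,g$ sharing one vertex | meets $e\cup g$ | $5n-18$ |
| $SK_n$ | the four triples of a 4-set $K$ | meets $K$ | $4n-10$ |
| $CB_n$ | $e,g$ sharing two vertices | meets both or neither of $e,g$ | $\binom{n-3}2+7$ |
| $B_n$ | disjoint $e,g$ | meets $e$ or misses $g$ | $\binom{n-4}2+11$ |

**Theorem 1** (Han–Polcyn–Ruciński [HPR, Theorem 1.1]). *The maximum number of edges in a path-free 3-graph on $n$ vertices is*
$$
t(n)=\begin{cases}\binom n3,& n\le 6,\\ 20,& n=7,\\ \binom{n-1}2+1,& n\ge 8.\end{cases}
$$
*The extremal 3-graphs are exactly the following: the complete 3-graph $K_n^{(3)}$ for $n\le6$; $K_6^{(3)}$ with an isolated vertex for $n=7$; $S_8^{+1}$, $SP_8$ and $SK_8$ for $n=8$; and $S_n^{+1}$ for $n\ge9$.*

**Previous work.** Mubayi and Verstraëte [MV] solved the problem for minimal paths of length three and gave bounds for longer ones. Füredi, Jiang and Seiver [FJS] solved it for longer paths when $n$ is sufficiently large.

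The only proof of Theorem 1 for all $n$ that I know occupies Sections 3–6 of [HPR]. It treats $n=7$ by classifying certain two-coloured graphs on five vertices. It then analyses separately the 3-graphs with three disjoint edges, those containing a six-vertex 4-cycle, and those with neither.

**What is new.** The contribution is the proof. We split a component of the *disjointness graph* of $H$ into two completely joined sides, choosing a component that contains a vertex of maximum degree. This leaves four short cases, according to the number of vertices common to all edges of one side. The same four cases cover every $n\ge7$. The seven-vertex classification, the analysis of three disjoint edges and the analysis of 4-cycles are not needed, and no result of [HPR] is assumed.

**Borrowed ideas.** Lemma 1 below is Seinsche's theorem [S] on graphs with no induced four-vertex path; we include a proof. Adak and Verma [AV] and Ramani [R] applied this decomposition to four-edge paths in *linear* hypergraphs. Sorting two families by their common vertices, and counting the pairs that meet all their edges, is adapted from [HPR, Section 5.2]. Case 1 below concerns almost intersecting families, studied in [GLPPS] and [FK]; we treat it directly.

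We use the **Erdős–Ko–Rado bound** [EKR]: an intersecting 3-graph on $N\ge6$ vertices has at most $\binom{N-1}2$ edges.

## 2. Three lemmas

The *disjointness graph* $G(H)$ has the edges of $H$ as its vertices, two being adjacent when they are disjoint. The sequence $e_1,e_2,e_3,e_4$ is a minimal 4-path exactly when $e_3,e_1,e_4,e_2$ is an induced path in $G(H)$. So $H$ is path-free if and only if $G(H)$ has no induced path on four vertices.

In particular, the five constructions are path-free. For the first three, $G(H)$ is a forest of stars. For $CB_n$ its only nontrivial component is complete bipartite. For $B_n$ that component consists of $g$ joined to every vertex of a forest of stars.

From now on $H$ is path-free.

**Lemma 1.** *Every component $\mathcal C$ of $G(H)$ with at least two vertices has a partition into nonempty sets $\mathcal A,\mathcal B$ that are completely joined to each other.*

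*Proof.* Choose disjoint, nonempty, completely joined sets $\mathcal A,\mathcal B\subseteq\mathcal C$ with the largest union. If this union is not $\mathcal C$, then some $w$ outside it has a neighbour in, say, $\mathcal A$. Let $\mathcal A'$ be the set of its neighbours in $\mathcal A$. By maximality, $w$ has a non-neighbour $y\in\mathcal B$.

For $x\in\mathcal A'$ and $x'\in\mathcal A\setminus\mathcal A'$, the path $w,x,y,x'$ cannot be induced, so $x$ is adjacent to $x'$. Thus $\mathcal A'$ is completely joined to $(\mathcal A\setminus\mathcal A')\cup\mathcal B\cup\{w\}$, contradicting maximality. ∎

**Lemma 2.** *Let $p,q$ be disjoint pairs, and let $T\subseteq V\setminus(p\cup q)$ have size at least 3. Put $N_p=\{w\in T:p+w\in H\}$, and define $N_q$ likewise. Then*
$$|N_p|+|N_q|\le |T|+1.$$
*If equality holds and $|T|\ge4$, then one of the two sets is $T$ and the other is a singleton.*

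*Proof.* Suppose $|N_p|+|N_q|>|T|$, and take $x\in N_p\cap N_q$. There are no distinct $y\in N_p\setminus\{x\}$ and $z\in N_q\setminus\{x\}$, since $p+y,\ p+x,\ q+x,\ q+z$ would be a minimal 4-path. So either one set is $\{x\}$, which forces the other to be $T$, or both are the same 2-set, which forces $|T|=3$. ∎

**Lemma 3.** *If $n\ge8$ and a pair $p$ lies in $n-2$ edges, then at most one edge is disjoint from $p$.*

*Proof.* Suppose distinct edges $g,h$ are disjoint from $p$, and take $y\in g\setminus h$. If $g\cap h=\emptyset$, then $g,\ p+y,\ p+z,\ h$ is a minimal 4-path for any $z\in h$. Otherwise $|p\cup g\cup h|\le7$, and $p+w,\ p+y,\ g,\ h$ is a minimal 4-path for any $w$ outside this set. ∎

## 3. Proof of Theorem 1

We use induction on $n$. The first edge of a minimal 4-path is disjoint from the last two, so the path has at least seven vertices. This settles $n\le6$. For $n\ge7$ we prove:

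- if $n=7$, then $|H|\le19$ unless $H$ is $K_6^{(3)}$ with an isolated vertex;
- if $n\ge8$, then $|H|\le\binom{n-1}2$ unless $H$ is contained in a copy of $S_n^{+1}$, $SP_n$ or $SK_n$.

This suffices, because $4n-10\le 5n-18\le\binom{n-1}2+1$ for $n\ge8$, with equalities for $n=8$ and strict inequalities for $n\ge9$.

If $H$ is intersecting, the Erdős–Ko–Rado bound applies. Otherwise let $\Delta\ge1$ be the maximum degree of $G(H)$. Apply Lemma 1 to a component containing a vertex of degree $\Delta$. We obtain a partition
$$H=\mathcal A\cup\mathcal B\cup\mathcal R$$
in which $\mathcal A$ and $\mathcal B$ are nonempty and use disjoint sets of vertices, and **every edge of $\mathcal R$ meets every edge of $\mathcal A\cup\mathcal B$**.

Let $a=|\bigcap\mathcal A|$ and $b=|\bigcap\mathcal B|$. Name the sides so that $a\ge b$, and so that $|\mathcal A|\le|\mathcal B|$ if $a=b$. Put
$$X=\bigcup\mathcal A,\qquad Y=V\setminus X,\qquad \ell=|X|,\qquad m=|Y|.$$
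Then $\ell,m\ge3$ and
$$\binom{n-1}2=\binom\ell2+\binom m2+(\ell-1)(m-1).\tag{1}$$

If $\mathcal R=\emptyset$, then $|H|\le t(\ell)+t(m)$ by induction. We have $t(k)\le\binom k2$ except that $t(6)=\binom62+5$, and $(\ell-1)(m-1)\ge10$ if $\ell$ or $m$ is 6. So (1) gives $|H|\le\binom{n-1}2$. Assume from now on that $\mathcal R\ne\emptyset$.

### Case 1: $b=3$

Here $\mathcal A=\{e\}$, $\mathcal B=\{g\}$ and $\Delta=1$. Put $W=e\cup g$. Every edge not contained in $W$ has the form $p+w$, where $w\notin W$ and $p$ is one of the nine pairs meeting both $e$ and $g$. Let $\mu(p)$ be the number of such edges for a given $p$.

Since $\Delta=1$, at least three of the four triples in $W\setminus p$ are non-edges if $\mu(p)=1$, and all four are if $\mu(p)\ge2$. Each of the 20 triples in $W$ is disjoint from at most two of the nine pairs. Therefore
$$|H|\le 20+\sum_{\mu(p)=1}\Bigl(1-\frac32\Bigr)+\sum_{\mu(p)\ge2}\bigl(\mu(p)-2\bigr).$$

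If $n=7$, the last sum is empty. So $|H|\le20$, with equality only if $H$ consists of all triples in $W$.

Let $n\ge8$. The pairs with $\mu(p)\ge3$ meet each other, again because $\Delta=1$. So there are at most three of them. As $\mu(p)\le n-6$, we get $|H|\le20+3(n-8)=3n-4\le\binom{n-1}2$.

### Case 2: $b=2$

Here $\mathcal B=\{uvz:z\in Z\}$ with $|Z|\ge2$. The edges of $\mathcal A$ also contain a common pair, so $|\mathcal A|+|\mathcal B|\le n-4$. The component is complete bipartite, so $\Delta=|\mathcal B|=|Z|$. Fix $e=x_1x_2x_3\in\mathcal A$, with indices modulo 3.

Let $\mathcal R_0$ consist of the edges of $\mathcal R$ that contain both or neither of $u,v$. Each has the form $uv+x$ or, if $|Z|=2$, the form $Z+x$, with $x\in e$. Hence $|\mathcal R_0|\le3$ if $|Z|\ge3$, and $|\mathcal R_0|\le4$ by Lemma 2 if $|Z|=2$.

Every other edge of $\mathcal R$ meets $e$ and contains exactly one of $u,v$. It therefore lies in one of the three disjoint families
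$$\mathcal R_i=H\cap\{ux_i+w,\ vx_{i+1}+w: w\in T_i\},\qquad T_i=V\setminus\{u,v,x_i,x_{i+1}\}\qquad(i=1,2,3).$$
By Lemma 2, $|\mathcal R_i|\le n-3$. For $n=7$ this gives $|H|\le3+4+12=19$.

Let $n\ge8$. If all three $\mathcal R_i$ have at most $n-4$ edges, then $|H|\le4n-12$. Otherwise the equality case of Lemma 2 gives an edge disjoint from $n-5$ others. Then $|Z|=\Delta\ge n-5\ge3$, so $\mathcal A=\{e\}$ and
$$|H|\le(n-4)+3+3(n-3)=4n-10.$$

Suppose equality holds. For each $i$, one of the pairs $ux_i$, $vx_{i+1}$ forms an edge with every vertex of $T_i$; call it *saturated*. The other forms an edge with exactly one vertex of $T_i$. If $ux_i$ is saturated, then $vx_{i+2}$ is not, by Lemma 2 with $T=Z$, and so $ux_{i+1}$ is saturated. Thus all three pairs $ux_i$, or all three pairs $vx_i$, are saturated. By symmetry assume the former.

Since also $|\mathcal R_0|=3$, each $ux_i$ lies in $n-2$ edges. The edges avoiding $u$ are $e$ and three edges through $v$. Each of these three misses a vertex of $e$, and by Lemma 3 no two miss the same one. So they are the three triples $vx_ix_j$. Every edge through $u$ meets $e+v$, and hence $H=SK_n$ with centre $u$.

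Thus for $n\ge8$, either $H=SK_n$ or $|H|\le4n-11\le\binom{n-1}2$.

### A count for $b\le1$

Now $m\ge4$. If $b=1$, let $v$ be the common vertex of $\mathcal B$.

An edge of $\mathcal R$ has two vertices in one of $X,Y$ and a single vertex in the other. That single vertex must lie in every edge of $\mathcal A$ or of $\mathcal B$, whichever is on its side. Let $\mathcal R_X$ consist of the edges of $\mathcal R$ with two vertices in $X$. Then $\mathcal R_X$ is empty if $b=0$, and all its edges contain $v$ if $b=1$.

For a pair $p\subseteq Y$ put $L(p)=\{x\in X:p+x\in H\}$, a subset of $\bigcap\mathcal A$. Let $P_j$ be the graph on $Y$ formed by the pairs with $|L(p)|\ge j$. With a new vertex $\infty$, define
$$\mathcal A^*=\mathcal A\cup\mathcal R_X,\qquad \mathcal B^*=\mathcal B\cup\{p+\infty:p\in P_1\},\qquad \varepsilon=|P_2|+|P_3|.$$
Then
$$|H|=|\mathcal A^*|+|\mathcal B^*|+\varepsilon.\tag{2}$$
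If $b=1$, let $P'$ consist of the pairs of $P_1$ that avoid $v$.

**Claim.** *If $b=0$, then $\varepsilon\le\max\{6,|P_1|\}$. If $b=1$, then $P'$ lies in a triangle or a 4-cycle, and either $\varepsilon\le m+2$ or $P_2$ is a star with centre $v$.*

*Proof.* Every pair of $P_1$ meets every edge of $\mathcal B$. So a vertex missed by some edge of $\mathcal B$ has degree at most 3 in $P_1$. Put $d=3$ if $b=0$, and $d=m-1$ if $b=1$. All degrees in $P_1$ are at most $d$, and only $v$ can have degree above 3.

By Lemma 2, with $T$ an edge of $\mathcal A$, every pair of $P_3$ meets every pair of $P_2$. Consequently:

- if $|P_3|=1$, then $|P_2|\le d+2$;
- if $P_3=\{yz,yz'\}$, then each pair of $P_2$ contains $y$ or equals $zz'$, so $|P_2|\le d+1$;
- if $|P_3|\ge3$, then $P_2$ is a triangle or a star, so $\varepsilon\le6$ unless $P_2$ is a star with centre $v$.

So if $P_3\neq\emptyset$, then $\varepsilon\le d+3$ or $P_2$ is a star with centre $v$. If $P_3=\emptyset$, then $\varepsilon=|P_2|\le|P_1|$. This proves the claim for $b=0$.

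Let $b=1$. The graph $\{g\setminus\{v\}:g\in\mathcal B\}$ is not a star, so it contains a triangle or two disjoint pairs. Accordingly $P'$ lies in a triangle or a 4-cycle.

It remains to exclude $|P_2|\ge m+3$. In that event $P_2$ contains a 4-cycle avoiding $v$ and all $m-1$ pairs at $v$. Hence it contains a path $p_1,p_2,p_3,p_4$ on five vertices. Choose $x_i\in L(p_i)$ successively so that $x_3\ne x_1$, $x_4\ne x_1$ and $x_2\ne x_4$. The edges $p_i+x_i$ form a minimal 4-path, a contradiction. ∎

### Case 3: $b=0$

Since $\mathcal R\ne\emptyset$, we have $P_1\ne\emptyset$ and $a\ge1$. Thus $|\mathcal A|\le\binom{\ell-1}2$.

Each edge of $\mathcal B^*$ through $\infty$ is isolated in $G(\mathcal B^*)$. So $\mathcal B^*$ is path-free, and $|\mathcal B^*|\le t(m+1)$ by induction. For $m=5$ we have the better bound $|\mathcal B^*|\le10$, because the complement in $Y$ of a pair of $P_1$ is not in $\mathcal B$.

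If two edges of $\mathcal B$ share one or two vertices, the degree bound 3 in $P_1$ gives $|P_1|\le3+4$ or $|P_1|\le3+3+1$, respectively. Then $\varepsilon\le7$ by the Claim. Otherwise $\mathcal B$ is a matching, and it has exactly two edges because $P_1\neq\emptyset$. In that event $m\ge6$, $|P_1|\le9$ and $|\mathcal B^*|+\varepsilon\le20$. In all cases,
$$|\mathcal B|+|\mathcal R|=|\mathcal B^*|+\varepsilon\le\begin{cases}17,&m\le5,\\ 27,&m=6,\\ \binom m2+8,&m\ge7.\end{cases}\tag{3}$$

For $n=7$ this gives $|H|\le18$. For $n\ge8$ the right side of (3) is at most $\binom m2+(\ell-1)m$, so
$$|H|\le\binom{\ell-1}2+\binom m2+(\ell-1)m=\binom{n-1}2.$$

### Case 4: $b=1$

Each of $\mathcal A$ and $\mathcal B$ has a common vertex. Hence $\mathcal A^*$ and $\mathcal B^*$ are intersecting families, on $X+v$ and $Y+\infty$ respectively. Put $\varphi(3)=4$, $\varphi(4)=9$, and $\varphi(k)=\binom k2$ for $k\ge5$. Then
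$$|\mathcal A^*|\le\varphi(\ell),\qquad|\mathcal B^*|\le\varphi(m),\qquad\varepsilon\le2m-2.\tag{4}$$
For a side of size $k\ge5$, the bound $\varphi(k)$ is the Erdős–Ko–Rado bound. For $k\le4$ it is the trivial count $\binom{k-1}2+\binom k2$. The bound on $\varepsilon$ follows from the Claim.

**Suppose $\ell\ge4$.** Unless $\ell=m=4$, equations (1), (2) and (4) give
$$|H|\le\binom\ell2+\binom m2+3+2(m-1)\le\binom{n-1}2.$$

Let $\ell=m=4$. If $a=1$, then $\varepsilon=0$ and $|H|\le18$. Otherwise $\mathcal A=\{xx'z,xx'z'\}$, and we write $Y=\{v,y_1,y_2,y_3\}$. There are 18 candidates for $\mathcal R$: six triples formed by $v$ and a pair in $X$, and twelve formed by $x$ or $x'$ and a pair in $Y$. They include the minimal 4-path
$$vxz,\quad vxy_1,\quad x'y_1y_2,\quad x'y_2y_3,$$
and an edge-disjoint one obtained by swapping $x$ and $x'$. Hence $|H|\le2+3+16=\binom72$.

**Suppose $\ell=3$,** so that $\mathcal A=\{e\}$. For $n=7$, (2) and (4) give $|H|\le4+9+6=19$. For $n\ge8$ they give
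$$|H|\le4+\binom m2+2m-2=\binom{n-1}2+1.$$
If equality holds, then $|\mathcal A^*|=4$ and $\varepsilon=2m-2>m+2$. By the Claim, $P_3$ then consists of all pairs at $v$. So $H$ contains all $3m$ triples that contain $v$ and meet $e$. Two observations finish the proof.

**(i)** *If $H$ contains all these $3m$ triples, then at most one edge of $\mathcal R$ avoids $v$.* Indeed, such an edge contains just one vertex of $e$. Two of them would both miss some pair $vx$ with $x\in e$, contrary to Lemma 3.

**(ii)** *If at most one edge of $\mathcal R$ avoids $v$, then $H\subseteq S_n^{+1}$ or $H\subseteq SP_n$.* If there is none, then $e$ is the only edge avoiding $v$. If there is one, say $g$, then $|e\cap g|=1$. Every edge of $\mathcal R$ meets $e$ and every edge of $\mathcal B$ meets $g$, so $H\subseteq SP_n$.

This proves Theorem 1. ∎

## 4. Supplement: higher-order Turán numbers and Ramsey numbers

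The same cases give the other main results of [HPR]. Here we also use the **Hilton–Milner theorem** [HM]: an intersecting 3-graph on $N\ge6$ vertices with no common vertex has at most $3N-8$ edges. (For $N=6$ this is the Erdős–Ko–Rado bound.) Put
$$s(n)=\max\Bigl\{4n-11,\ \binom{n-4}2+10\Bigr\}.$$
The next statement is essentially the combined content of the lemmas in [HPR, Section 3].

**Theorem 2.** *Let $H$ be path-free, with $n\ge9$ and $|H|>s(n)$. Then $H$ is contained in one of the five constructions, or $n=12$ and $H$ is contained in two disjoint copies of $K_6^{(3)}$.*

*Proof.* If $H$ is intersecting, it has a common vertex by Hilton–Milner, so $H\subseteq S_n^{+1}$. Otherwise use the notation of Section 3. In each case we obtain a listed containment or $|H|\le s(n)$.

**The case $\mathcal R=\emptyset$.** The numbers $c_k=t(k)-\binom{k-1}2$ are $0,1,4,10,5$ for $k=3,\dots,7$, and $1$ for $k\ge8$. We have
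$$t(\ell)+t(m)=\binom{n-4}2+1+c_\ell+c_m-(\ell-3)(m-3).$$
This exceeds $\binom{n-4}2+10$ only if $\{\ell,m\}=\{3,6\}$ or $\ell=m=6$. The first gives $21\le s(9)$, and the second is the stated exception.

**Cases 1 and 2** already give $H=SK_n$ or $|H|\le4n-11$.

**Case 3.** If $a=1$, then $\ell\ge4$ and $\varepsilon=0$. The earlier bounds give $|\mathcal B^*|\le\binom m2+5$. By convexity,
$$|H|\le\binom{\ell-1}2+\binom m2+5\le\binom{n-4}2+8.$$

Let $a\ge2$, so that $|\mathcal A|=\ell-2$. If $m\le5$, then (3) gives $|H|\le n+11\le s(n)$. Let $m\ge6$. We have $|H|\le4n-11$ whenever $|\mathcal B|+|\mathcal R|\le4m$. This holds if $\mathcal B$ is a matching, so we may assume $|\mathcal R|=|P_1|+\varepsilon\le14$.

Suppose $|P_1|\ge4$. As its degrees are at most 3, $P_1$ contains two disjoint pairs. With any third pair they form a three-edge path, a two-edge path and a disjoint pair, or a matching. The numbers of triples in $Y$ meeting all three pairs are $3m-8$, $2m-3$ and $8$, respectively. So $|\mathcal B|+|\mathcal R|\le3m-8+14\le4m$.

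Suppose $|P_1|\le3$, so that $|\mathcal R|\le3|P_1|\le9$.

- If $m=6$, one pair in $P_1$ excludes four triples from $\mathcal B$, and two pairs exclude at least seven. So $|\mathcal B|+|\mathcal R|\le\max\{16+3,13+9\}<4m$.
- If $m=7$, then $|\mathcal B|\le19$ by Theorem 1, since no pair meets all edges of $K_6^{(3)}$. So $|\mathcal B|+|\mathcal R|\le4m$.
- If $m\ge8$, then $|H|\le\ell-2+t(m)+9\le\binom{n-4}2+11$. Equality requires $\ell=3$, $|\mathcal B|=t(m)$ and $|\mathcal R|=9$. For $m=8$ it gives $32\le s(11)$. For $m\ge9$ it forces $\mathcal B=S_m^{+1}$. The only pairs meeting all edges of $S_m^{+1}$ are the three joining its centre to its extra edge, so $H=B_n$.

**Case 4.** If $a=1$, then $\varepsilon=0$ and $\ell,m\ge4$, so $|H|\le\varphi(\ell)+\varphi(m)\le\binom{n-4}2+9$.

If $a=2$, a pair in $X$ meeting all edges of $\mathcal A$ either meets $\bigcap\mathcal A$ or, when $\ell=4$, is its complement. Thus $|\mathcal A^*|\le3\ell-5$ for $\ell\ge5$, and $|\mathcal A^*|\le3\ell-4$ for $\ell=4$. Also $P_3=\emptyset$, so $\varepsilon\le m+2$ by the Claim.

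Suppose $a\ge2$ and $P'=\emptyset$, so that every edge outside $\mathcal A$ contains $v$. If $\ell=3$, then $H\subseteq S_n^{+1}$. If $\ell=4$, then $H\subseteq CB_n$. If $\ell\ge5$, then
$$|H|\le(3\ell-5)+\binom m2+(m-1)\le\binom{n-4}2+9,$$
because for fixed $n$ the middle expression is largest at $\ell=5$.

Suppose $a\ge2$ and $P'\ne\emptyset$. Then $\mathcal B^*$ has no common vertex, so $|\mathcal B^*|\le3m-5$ for $m\ge5$ by Hilton–Milner.

If $a=2$ and $m=4$, then $|H|\le(3\ell-5)+9+6=3n-2\le4n-11$. If $a=2$ and $m\ge5$, then
$$|H|\le(3\ell-4)+(3m-5)+(m+2)=4n-\ell-7\le4n-11.$$

Finally let $a=3$, so that $m=n-3\ge6$. If $\varepsilon\le m+2$, then $|H|\le4+(3m-5)+(m+2)=4n-11$. Otherwise $P_2$ is a star with centre $v$, so exactly $|P'|$ edges of $\mathcal R$ avoid $v$. By (ii) we may assume $|P'|\ge2$. By (i), at most $3m-1$ edges then contain $v$ and meet $e$.

For each $g\in\mathcal B$, the pair $g\setminus\{v\}$ meets all pairs of $P'$. If $|P'|=2$, this gives $|\mathcal B|\le m-1$. If $|P'|\in\{3,4\}$, it gives $|\mathcal B|\le3$, since $P'$ lies in a triangle or a 4-cycle. So $|\mathcal B|+|P'|\le m+1$, and
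$$|H|\le1+(3m-1)+(m+1)=4n-11.\qquad∎$$

A path-free 3-graph is *extremal of order $j$* if it is largest among those not contained in an extremal 3-graph of lower order.

**Corollary 3** ([HPR, Theorems 1.4 and 1.5]). *For $n\ge9$, the extremal 3-graphs of orders two and three are as follows.*

| $n$ | $9,10$ | $11$ | $12$ | $13$ | $\ge14$ |
|---|---|---|---|---|---|
| order 2 | $SP_n$ | $SP_n$ | $CB_n$ | $CB_n$ | $CB_n$ |
| order 3 | $SK_n$ | $CB_n$ | $SP_n$ | $SP_n,\ B_n$ | $B_n$ |

*Proof.* In each construction, the centre is the only vertex avoided by at most four edges. So an embedding of one construction into another maps centre to centre and $D$ into $D$. This leaves only embeddings of $S_n^{+1}$, which is larger than the others, and of $CB_n$ into $SK_n$. The latter is impossible because the pairs $p$ of $CB_n$ include a complete graph on $n-3\ge6$ vertices, which four vertices cannot cover. Thus no construction contains another.

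Each 3-graph in the table has more than $s(n)$ edges, and more than 40 if $n=12$. By Theorem 2 it remains only to order the five edge counts in Section 1, which gives the table. ∎

**Corollary 4** ([HPR, Theorem 1.2]). *For $1\le r\le4$, the least $n$ such that every $r$-colouring of $K_n^{(3)}$ has a monochromatic minimal 4-path is $r+6$.*

*Proof.* We follow the scheme of [HPR]. On $\{1,\dots,r+5\}$, give a triple $g$ the colour $\min\{r,\min g\}$. Each colour class has a common vertex or uses only six vertices. This proves the lower bound.

For the upper bound, we show that an $r$-coloured 3-graph on $r+6$ vertices has a monochromatic minimal 4-path if it has at least $21,45,80,120$ edges, for $r=1,2,3,4$ respectively. For $r=1,2$ this follows from $t(7)=20$ and $t(8)=22$.

For $r=3$ some colour has at least $27>s(9)$ edges, and for $r=4$ some colour has at least $30>s(10)$ edges. If that colour is path-free, Theorem 2 gives a vertex avoided by at most four of its edges. Delete that vertex and those edges. One colour disappears, and at least $80-28-4=48$ or $120-36-4=80$ edges remain, respectively. The statement for $r-1$ now applies. ∎
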